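\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{proposition-definition}[thm]{Proposition-Definition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ocM}{\overline{\mathcal{M}}}
\newcommand{\lH}{\mathcal{H}^{\dagger}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tC}{\tilde{C}}
\newcommand{\otheta}{\bar{\theta}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Spin parity of log twisted differentials]{A short proof of the spin parity theorem for log twisted differentials}
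\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dawei Chen and Qile Chen proved that the moduli stack of log twisted differentials of even signature is the disjoint union of an even and an odd part. Their proof passes to orbifold curves and appeals to the invariance of parity for twisted spin curves. We give a direct proof in which the nodes of odd contact order are deleted. The spin bundle is never extended across these nodes in a family. Only the squares of its sections are extended, by Hartogs' theorem. The argument covers non-smoothable differentials, and it assumes no theorem on the invariance of parity, even for smooth curves.
\end{abstract}

\keywords{Abelian differential, log twisted differential, spin parity, theta characteristic}
\subjclass[2020]{14H10 (primary), 14A21, 14D23 (secondary)}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

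Fix a partition $\mu=(m_1,\ldots,m_n)$ of $2g-2$ into even parts. A point of the stratum $\cH(\mu)$ is a smooth curve $C$ of genus $g$ with an abelian differential whose divisor is $\sum m_i\sigma_i$. Half of this divisor is a theta characteristic, and the number $h^0(C,\sum\frac{m_i}{2}\sigma_i)$ modulo $2$ is the \emph{spin parity} of the differential. By theorems of Atiyah and Mumford (\cite{Atiyah, Mumford}) it is locally constant on $\cH(\mu)$. It is one of the two invariants by which Kontsevich and Zorich classified the connected components of the strata (\cite{KZ}).

A stable limit does not in general remember this invariant: the closures of the even and odd loci can meet over the Deligne--Mumford boundary (\cite{Gendron, ChenDiff}). Chen and Chen (\cite{CC}) enlarged $\cH(\mu)$ to the stack $\lH(\mu)$ of log twisted differentials, and showed that a logarithmic limit does remember it. The purpose of this paper is to give a simpler proof of that result.

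\subsection{Log twisted differentials and their spin parity}

The statement is \cite[Theorem 1.2]{CC}.

\begin{thm}[Theorem~\ref{thm:spin}]\label{thm:intro}
Suppose that all the $m_i$ are even. The log twisted differentials of even and of odd spin parity form open and closed substacks $\lH(\mu)^{+}$ and $\lH(\mu)^{-}$, and
\[
\lH(\mu)=\lH(\mu)^{+}\sqcup\lH(\mu)^{-}.
\]
\end{thm}

\begin{remark}
The theorem concerns all of $\lH(\mu)$, including the components on which every curve is singular. The parity is the one defined in \cite{CC}, see Lemma~\ref{lem:compare}. We prove that it is locally constant in every family over a locally noetherian log scheme. The fact that $\lH(\mu)$ is a Deligne--Mumford stack of finite type is used only to phrase this as a decomposition. The hyperelliptic compactification of \cite{CC} is a separate matter and is not treated here.
\end{remark}

\subsection{The method}

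A log twisted differential on $C$ presents $\omega_C$ as the line bundle $\cO(\delta)$ attached to a section $\delta$ of the characteristic sheaf. After a finite base change, $\delta$ is divisible by $2$ on the complement $U$ of the nodes of odd contact order. This gives a square root $\theta=\cO_U(\delta/2)$ of $\omega_C|_U$.

We work with $\theta$ on $U$ as it stands. On a single curve, the parity counts those sections $s$ of $\theta$ for which $s^2$ is regular on the branches of the deleted nodes. Now $s^2$ has even order on such a branch, and a section of $\omega_C$ has order at least $-1$ there. Hence the condition says exactly that \emph{$s^2$ extends to a section of $\omega_C$}. In a one-parameter family, Hartogs' theorem shows that this condition passes from the generic fiber to the special one. This is enough for a short form of Mumford's residue argument.

\subsection{Related works and comparison}

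The proof in \cite[Section 4]{CC} places a $\mu_2$-orbifold structure at each node of odd contact order. It lifts the log structure and the differential to the orbifold curve, compares the spin bundles arising from different lifts by gluing torsors, and then carries out the orbifold construction in families. Finally it quotes the invariance of parity for twisted spin curves from the work of Jarvis and of Abramovich--Jarvis (\cite{AJ}). Our proof needs neither the orbifold constructions nor the gluing, and the quoted theorem is replaced by Proposition~\ref{prop:invariance}, which is proved in about a page. The idea of halving $\delta$ after a base change is taken from \cite{CC}.

There are two other standard ways to carry a theta characteristic across such a node. Cornalba inserts a rational component (\cite{Cornalba}), and Jarvis uses a torsion-free sheaf (\cite{Jarvis}). The invariance of parity on the boundary of the moduli of spin curves goes back to \cite{Cornalba}, as does the description of the sections on a partial normalization. Thus Proposition~\ref{prop:invariance} is a variant of a known theorem. Our contribution is to state and prove it with no model at the deleted nodes, which is what makes the application immediate. Later work on spin double ramification cycles, by Holmes--Orecchia (\cite{HO}) and Holmes--Politopoulos--Sauvaget (\cite{HPS}), is built on compactified moduli of roots. Wong (\cite{Wong}) studies the parity of a multi-scale differential by means of the Arf invariant. There the parity is defined by a nearby smoothing, which a log twisted differential need not have.

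The residue pairing that we use is Mumford's (\cite{Mumford}). Harris extended his argument to line bundles on singular curves (\cite[Theorem 1.10]{Harris}), which does not cover nodes of odd contact order. A skew-symmetric matrix whose size is $h^0$ of the special fiber is extracted from Mumford's isotropic subspaces by Mendes Lopes, Pardini and Pignatelli (\cite{MLPP}). We obtain such a matrix directly, by taking the auxiliary divisor as small as possible.

\subsection{Conventions and notations}

As in \cite{CC}, the ground field $k$ is algebraically closed of characteristic zero, and log structures are fine and saturated. We write them additively, and $\log u$ denotes the image of a unit $u$ in $\cM$. The characteristic sheaf is $\ocM=\cM/\cO^*$. The stalks of $\ocM^{gp}$ are torsion-free, so a section that is divisible by $2$ in every stalk has a unique global half. A \emph{geometric log point} is a log scheme whose underlying scheme is the spectrum of an algebraically closed field. A log scheme and its underlying scheme are denoted by the same letter. Curves and families of curves are projective. For the foundations of log geometry see \cite{KKato, Ogus}.

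\section{Punctured theta characteristics}\label{sec:punctured}

This section contains the main argument. It involves no log geometry.

\subsection{Sections and their squares}\label{ss:squares}

Let $C$ be a nodal curve over a field of characteristic zero, and let $U\subset C$ be the complement of a set of nodes. Let $X\to C$ be the partial normalization at these nodes; it may be disconnected. We regard $U$ as an open subset of $X$, and call the points of $X\smallsetminus U$ the \emph{punctures}.

\begin{definition}\label{def:punctured}
A \emph{punctured theta characteristic} is a line bundle $\theta$ on $U$ with an isomorphism $\theta^{\otimes2}\cong\omega_C|_U$, subject to the following condition. At each puncture $p$, the order $\ord_p(s^2)$ of the differential $s^2$ is even for one, and hence every, non-zero rational section $s$ of $\theta$ on the component through $p$.
\end{definition}

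If $\ord_p(s^2)=2r$ and $x$ is a local parameter at $p$, we declare $x^{-r}s$ to be a generator at $p$. This extends $\theta$ to a line bundle $\otheta$ on $X$ with $\otheta^{\otimes2}\cong\omega_X$. Put
\[
h(\theta)=h^0(X,\otheta).
\]
In characteristic zero, a field extension preserves normalizations and orders of vanishing. It therefore affects neither the condition in Definition~\ref{def:punctured} nor the number $h(\theta)$.

Let $D$ be an effective divisor in the smooth locus of $C$. Serre duality on $X$ gives $\chi(\otheta)=0$ and $h^1(\otheta(D))=h^0(\otheta(-D))$. By Riemann--Roch,
\begin{equation}\label{equ:RR}
h^0(\otheta(D))=\deg D+h^0(\otheta(-D)).
\end{equation}

\begin{lemma}\label{lem:square}
A section $s\in H^0(U,\theta(D))$ lies in $H^0(X,\otheta(D))$ if and only if $s^2$ extends to a section of $\omega_C(2D)$ over $C$. In that case the extension vanishes at the nodes outside $U$.
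\end{lemma}

\begin{proof}
The first condition means that $\ord_p(s^2)\geq0$ at all punctures. A differential that is regular on both branches of a node is a local section of $\omega_C$ vanishing at the node. Conversely, a local section of $\omega_C$ has order at least $-1$ on each branch, and an even integer that is at least $-1$ is non-negative.
\end{proof}

\subsection{Invariance of the parity}\label{ss:invariance}

\begin{proposition}\label{prop:invariance}
Let $C\to S$ be a family of nodal curves over a locally noetherian $k$-scheme. Let $U\subset C$ be open, and let $\theta$ be a line bundle on $U$ with an isomorphism $\theta^{\otimes2}\cong\omega_{C/S}|_U$. Suppose that these data restrict to a punctured theta characteristic on every geometric fiber. Then the value of $h$ on the fibers is locally constant modulo $2$.
\end{proposition}

\begin{proof}
The irreducible components of $S$ form a locally finite family, so it is enough to compare a point with one of its specializations. Any specialization in $S$ is realized by a morphism from the spectrum of a discrete valuation ring (\cite[Tag 054F]{Stacks}). After completing this ring and enlarging its residue field, we may assume that $S=\spec R$ with $R=\kappa[[t]]$ and $\kappa$ algebraically closed. Let $K=\kappa((t))$. The subscripts $0$ and $K$ indicate the special and generic fibers. Put $d=h(\theta_0)$.

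\vspace{2mm}
\noindent
{\bf The auxiliary divisor.}
A non-zero section of $\otheta_0$ is non-zero at some smooth point of $C_0$. We can thus choose successively smooth points $p_1,\ldots,p_d$ of $C_0$ such that evaluation
\begin{equation}\label{equ:evaluation}
H^0(\otheta_0)\longrightarrow\bigoplus_{i=1}^d\theta_0|_{p_i}
\end{equation}
is bijective. By Hensel's lemma they extend to disjoint sections $D_1,\ldots,D_d$ of the smooth locus of $C\to S$. Let $D=\sum D_i$; we use the same letter for its restriction to either fiber. Since $h^0(\otheta_0(-D))=0$, formula \eqref{equ:RR} gives $h^0(\otheta_0(D))=d$, that is,
\begin{equation}\label{equ:no-poles}
H^0(\otheta_0(D))=H^0(\otheta_0).
\end{equation}
On the generic fiber, \eqref{equ:RR} shows that $W=H^0(\otheta_K(D))$ has dimension at least $d$.

Choose a formal coordinate $z_i$ along $D_i$. Every unit of $R[[z_i]]$ is a square, so $\theta$ has a formal generator $\epsilon_i$ along $D_i$ with $\epsilon_i^2=dz_i$. The expansions
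\[
s=\bigl(a_i(s)z_i^{-1}+b_i(s)+O(z_i)\bigr)\epsilon_i
\]
define $K$-linear maps $a,b\colon W\to K^d$, and $\ker a=H^0(\otheta_K)$.

\vspace{2mm}
\noindent
{\bf The map $b$ is bijective.}
Since $\dim W\geq d$, we need only show that $b(s)\neq0$ for a non-zero $s\in W$. For large $m$, the section $t^ms$ extends from $U_K$ to a section of $\theta(D)$ over $U$.

Let $m$ be any integer for which it extends. Then $(t^ms)^2$ is a section of $\omega_{C/S}(2D)$ over $U$, and also over $C_K$ by Lemma~\ref{lem:square}. The complement of $U\cup C_K$ consists of finitely many closed points of $C_0$. At these points $\cO_C$ has depth two, because $C$ is flat over $R$ and $C_0$ is a reduced curve. Sections of a line bundle extend across such points by Hartogs' theorem (\cite[5.10.5]{EGA}). Hence
\begin{equation}\label{equ:hartogs}
t^{2m}s^2\in H^0(C,\omega_{C/S}(2D)).
\end{equation}

The right side is a finitely generated $R$-submodule of $H^0(C_K,\omega_{C_K}(2D))$, and $s^2\neq0$. So there is a least $m$ for which $t^ms$ extends, and after rescaling $s$ we may assume that it is $0$. The restriction $s_0=s|_{U_0}$ is non-zero, since otherwise $t^{-1}s$ would extend. By \eqref{equ:hartogs}, $s_0^2$ extends to a section of $\omega_{C_0}(2D)$. Lemma~\ref{lem:square} and \eqref{equ:no-poles} now give $s_0\in H^0(\otheta_0)$. By \eqref{equ:evaluation}, $s_0(p_i)\neq0$ for some $i$. This means that $b_i(s)\in R$ is non-zero modulo $t$, so $b(s)\neq0$.

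\vspace{2mm}
\noindent
{\bf The map $a$ has even rank.}
Let $s_1,\ldots,s_d$ be the basis of $W$ that $b$ sends to the standard basis. The product $s_is_j$ is a section of $\omega_{X_K}(2D)$, where $X_K$ is the partial normalization of $C_K$ carrying $\otheta_K$. Its residues at the two branches of a node of $X_K$ cancel, so the residue theorem gives
\[
0=\sum_{l=1}^d\bigl(a_l(s_i)b_l(s_j)+b_l(s_i)a_l(s_j)\bigr)=a_j(s_i)+a_i(s_j).
\]
The matrix of $a$ is therefore skew-symmetric, and its rank is even. We conclude that
\[
h(\theta_K)=\dim\ker a\equiv d=h(\theta_0)\pmod 2.\qedhere
\]
\end{proof}

\section{Log twisted differentials}\label{sec:log-diff}

This section recalls the definitions and fixes the notation.

\subsection{Log twisted differentials and their moduli}\label{ss:moduli}

On any log scheme, a global section $\gamma$ of $\ocM^{gp}$ determines a line bundle $\cO(\gamma)$. Each local lift $\gamma^{\dagger}$ of $\gamma$ to $\cM^{gp}$ gives a local generator $[\gamma^{\dagger}]$, and
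\begin{equation}\label{equ:generator}
[\gamma^{\dagger}+\log u]=u^{-1}[\gamma^{\dagger}]\qquad\text{for } u\in\cO^*.
\end{equation}
The construction commutes with pull-back and turns sums into tensor products. For the log structure of a Cartier divisor $E$ and the class $\gamma$ of its local equations, $\cO(\gamma)$ is $\cO(E)$.

Let $\pi\colon C\to S$ be a stable log curve of genus $g$ with markings $\sigma_1,\ldots,\sigma_n$. Let $L$ be the total space of $\omega_{C/S}$. We give it the sum of the log structure pulled back from $C$ and the log structure of the zero section.

\begin{definition}[{\cite[Definition 3.1]{CC}}]
A \emph{log twisted differential of signature $\mu$} is a section $\eta\colon C\to L$ of the morphism of log schemes $L\to C$ that has contact order $m_i$ at $\sigma_i$ for each $i$.
\end{definition}

Contact orders are recalled below. These objects are a special kind of stable log map (\cite{AC, Chen, GS}), and they form a Deligne--Mumford log stack $\lH(\mu)$ of finite type, see \cite[Section 3.1]{CC}.

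The zero section defines a global section of $\ocM_L$, whose line bundle is the pull-back of $\omega_{C/S}$. Pulling back along $\eta$, we obtain
\begin{equation}\label{equ:delta}
\delta\in H^0(C,\ocM_C)\qquad\text{and}\qquad\cO(\delta)\cong\omega_{C/S}.
\end{equation}
We shall use $\eta$ only through these data.

\subsection{Local structure}\label{ss:local}

Let $z$ be a geometric point of $C$, and let $P$ be the stalk of $\ocM_S$ at its image. The local description of log curves (\cite{FKato}) leaves three cases.

\vspace{2mm}
\noindent
{\bf Smooth unmarked points.}
Here $\ocM_{C,z}=P$. The germ $\delta_z$ depends only on the irreducible component $Z$ of the fiber that contains $z$. It is denoted by $e_Z$ and called the \emph{degeneracy} of $Z$.

\vspace{2mm}
\noindent
{\bf Marked points.}
At $\sigma_i\in Z$ we have $\ocM^{gp}_{C,z}=P^{gp}\oplus\ZZ\bar x$, where $\bar x$ is the class of a local equation of $\sigma_i$. The contact order condition is
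\begin{equation}\label{equ:marking}
\delta_z=e_Z+m_i\bar x.
\end{equation}

\vspace{2mm}
\noindent
{\bf Nodes.}
Let the two branches lie on the components $Z$ and $Z'$, which may coincide. They have \'etale local coordinates $x$ and $y$ with lifts $x^{\dagger},y^{\dagger}\in\cM_C$, whose classes satisfy $\bar x+\bar y=e_z$ for an element $e_z\in P$. Again $\ocM^{gp}_{C,z}=P^{gp}\oplus\ZZ\bar x$. Away from the node, $\bar x$ vanishes on the $x$-branch and $\bar y$ on the $y$-branch. Hence there is a unique integer $c$ with
\begin{equation}\label{equ:node}
\delta_z=e_Z+c\bar x=e_{Z'}-c\bar y,\qquad e_{Z'}=e_Z+c\,e_z.
\end{equation}
The \emph{contact order} at the node is $|c|$. It is preserved by base change. We call the node \emph{even} or \emph{odd} according to the parity of $c$.

\section{Spin structure}\label{sec:spin}

From now on all the $m_i$ are even.

\subsection{Statements and results}\label{ss:statement}

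\begin{thm}\label{thm:spin}
The log twisted differentials of even and of odd spin parity form open and closed substacks $\lH(\mu)^{+}$ and $\lH(\mu)^{-}$ of $\lH(\mu)$, and
\[
\lH(\mu)=\lH(\mu)^{+}\sqcup\lH(\mu)^{-}.
\]
\end{thm}

We define the parity in Proposition-Definition~\ref{prop-def:parity} and identify it with that of \cite{CC} in Lemma~\ref{lem:compare}. The theorem is then Proposition~\ref{prop:spin-inv}, applied to an \'etale atlas of $\lH(\mu)$.

For a log twisted differential on $\pi\colon C\to S$, let $U\subset C$ be the complement of the odd nodes of the fibers. By Section~\ref{ss:local}, $U$ is the set of points at which the germ of $\delta$ vanishes in the sheaf
\[
\ocM_C^{gp}\big/\bigl(\pi^{-1}\ocM_S^{gp}+2\,\ocM_C^{gp}\bigr).
\]
In particular, $U$ is open.

\subsection{The spin parity}\label{ss:parity}

Let $S$ be a geometric log point with characteristic monoid $P$. A \emph{shift} is a locally constant function $e\colon U\to P^{gp}$ such that
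\[
e\equiv e_Z\pmod{2P^{gp}}\quad\text{on } Z\cap U
\]
for every irreducible component $Z$ of $C$. By \eqref{equ:node}, components that meet at an even node have congruent degeneracies. So shifts exist: on each connected component of $U$, we may take the degeneracy of any one of its irreducible components.

By \eqref{equ:marking} and \eqref{equ:node}, the section $\delta-e$ is divisible by $2$ in every stalk of $\ocM_U^{gp}$. Put
\[
\theta_e=\cO_U\Bigl(\frac{\delta-e}{2}\Bigr).
\]
On each connected component of $U$, choose a lift $e^{\dagger}\in\cM_S^{gp}$ of $e$. It trivializes $\cO_U(e)$, so \eqref{equ:delta} gives an isomorphism $\theta_e^{\otimes2}\cong\omega_C|_U$.

\begin{proposition-definition}\label{prop-def:parity}
The bundle $\theta_e$ is a punctured theta characteristic. The number $h(\theta_e)$ is independent of $e$ and $e^{\dagger}$, and is unchanged by pull-back along any morphism of geometric log points. Its class modulo $2$ is the \emph{spin parity} of $\eta$.
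\end{proposition-definition}

\begin{proof}
Two shifts differ by $2f$ for a locally constant $f\colon U\to P^{gp}$, and a lift of $f$ to $\cM_S^{gp}$ identifies the two line bundles. The two squaring maps then differ by a non-zero constant on each connected component of $U$. Such constants change neither the orders at the punctures nor the extension $\otheta$. So the choices play no role.

To check the condition of Definition~\ref{def:punctured} on the $x$-branch of an odd node, we may therefore assume that $e=e_Z$ there. By \eqref{equ:node}, $w=[e^{\dagger}+cx^{\dagger}]$ generates $\omega_C$ at the node, so it has a simple pole on the branch. On the punctured branch $\delta-e=0$, and $\theta_e$ has the generator $s=[0]$. By \eqref{equ:generator},
\[
s^2=[e^{\dagger}]=x^cw.
\]
This differential has order $c-1$, which is even.

Finally, a morphism of geometric log points pulls back $e$ and $e^{\dagger}$ to a shift and a lift of it. With these choices, $\theta_e$ undergoes only an extension of the base field.
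\end{proof}

In particular, $\eta$ has the same parity as the minimal log twisted differential of which it is a pull-back, and the parity is a function on the points of $\lH(\mu)$. On $\cH(\mu)$ we have $U=C$ and $\theta_e=\cO_C(\sum\frac{m_i}{2}\sigma_i)$, which gives the classical parity.

\subsection{Comparison with the orbifold definition}\label{ss:compare}

In \cite[Sections 4.3--4.7]{CC} the parity is defined as follows. One passes to a suitable geometric log point over which all degeneracies are divisible by $2$. One then takes the log orbifold curve $\rho\colon\tC\to C$ that has coarse space $C$, agrees with $C$ over $U$, and has a node with stabilizer $\mu_2$ over each odd node. The spin bundle is $\Theta=\cO_{\tC}(\frac12\rho^*\delta)$, so that $\Theta^{\otimes2}\cong\rho^*\omega_C$. The parity is that of $h^0(\tC,\Theta)$.

Over such a log point $e=0$ is a shift, and $\Theta|_U=\theta_e$.

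\begin{lemma}\label{lem:compare}
We have $h^0(\tC,\Theta)=h(\theta_e)$. Hence the two definitions of spin parity agree.
\end{lemma}

\begin{proof}
Restriction embeds $H^0(\tC,\Theta)$ in $H^0(U,\theta_e)$. The square of a section of $\Theta$ lies in $H^0(\tC,\rho^*\omega_C)=H^0(C,\omega_C)$. By Lemma~\ref{lem:square}, the image is contained in $H^0(\otheta_e)$.

Conversely, let $s\in H^0(\otheta_e)$. By the same lemma, $s^2$ is a section of $\omega_C$ that vanishes at the odd nodes. Trivialize $\Theta$ on an \'etale chart of $\tC$ at such a node. Then $s$ is given by rational functions on the two branches whose squares vanish at the origin. The functions themselves vanish there, so they glue. These local extensions are unique, and hence define a section of $\Theta$.
\end{proof}

\subsection{Deformation invariance of the spin parity}\label{ss:spin-inv}

\begin{proposition}\label{prop:spin-inv}
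In a family of log twisted differentials of signature $\mu$ over a locally noetherian log scheme $S$, the spin parity is locally constant.
\end{proposition}

\begin{proof}
The assertion is \'etale local on $S$, so we may assume that there is a chart $Q\to\cM_S$ with $Q$ fine, saturated and sharp. Let
\[
S'=S\times_{\spec k[Q]}\spec k[\tfrac12Q],
\]
with the log structure given by the chart $\frac12Q$. The ring extension $k[Q]\subset k[\frac12Q]$ is finite, so $S'\to S$ is finite and surjective.

Pull the family back to $S'$. Every degeneracy comes from an element of $Q$, and is now divisible by $2$. By Section~\ref{ss:local}, $\delta$ is divisible by $2$ in every stalk over the open set $U$. The line bundle $\theta=\cO_U(\delta/2)$ is a square root of $\omega_{C/S'}|_U$. On each geometric fiber it is the punctured theta characteristic $\theta_e$ for the shift $e=0$. By Proposition~\ref{prop:invariance}, the even and odd loci of $S'$ are closed.

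By Proposition-Definition~\ref{prop-def:parity}, their images are the even and odd loci of $S$. These are closed because $S'\to S$ is finite. Since they are complementary, they are also open.
\end{proof}

This completes the proof of Theorem~\ref{thm:spin}.

\end{document}
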